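\documentclass[reqno,11pt]{amsart}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}{Assumption}
\renewcommand{\theassumption}{A\arabic{assumption}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\WW}{\mathbb{W}_1}
\newcommand{\FF}{\mathscr{F}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title[A short proof of averaging principles for partially dissipative SDEs]
{A short proof of the averaging principles for time-inhomogeneous
multi-scale SDEs with partially dissipative coefficients}
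\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sun, Wang and Xie proved strong and weak averaging principles for slow-fast
stochastic differential equations (SDEs) whose fast drift depends on time and is
dissipative only at large distances. We give a short proof of both theorems under
the original assumptions. On windows of fixed length in the fast time scale, we
compare the fast component pathwise with the limiting autonomous equation. Together
with Doob's inequality, this yields a law of large numbers from which both theorems
follow directly. No evolution system of measures, asymptotic coupling or
intermediate averaged equation is needed. The strong convergence is obtained with
the supremum over time inside the expectation.
\end{abstract}

\maketitle
\tableofcontents

\section{Background and main results}

\subsection{Background}
When a system has two widely separated time scales, one expects the slow variable
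to feel only the equilibrium behavior of the fast one. For diffusions, this
averaging principle goes back to Khasminskii \cite{K1968}; see also
\cite[Chapter 7]{FW2012}. We consider the nonautonomous system
\begin{equation}\label{system}
\left\{\begin{aligned}
dX^\ep_t&=b(t/\ep,X^\ep_t,Y^\ep_t)\,dt+\sigma(t/\ep,X^\ep_t,Y^\ep_t)\,dW^1_t,
 & X^\ep_0&=x_0\in\RR^n,\\
dY^\ep_t&=\ep^{-1}f(t/\ep,X^\ep_t,Y^\ep_t)\,dt+\ep^{-1/2}\,dW^2_t,
 & Y^\ep_0&=y_0\in\RR^m.
\end{aligned}\right.
\end{equation}
Here $\ep\in(0,1]$, the Brownian motions $W^1$ in $\RR^d$ and $W^2$ in $\RR^m$ are
independent and generate the filtration $(\FF_t)_{t\ge0}$, and $b,\sigma,f$ are
Borel functions with values in $\RR^n$, $\RR^{n\times d}$ and $\RR^m$.

If one freezes the slow variable in \eqref{system}, the fast equation still depends
on time and in general has no invariant measure. The usual substitute is an
evolution system of measures. It was used by Cerrai and Lunardi \cite{CL2017} for
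almost periodic coefficients, and by Sun, Wang and Xie \cite{SWX2024} together with
nonautonomous Poisson equations. Recent extensions to McKean--Vlasov systems
\cite{XQ2026} and to stable noises \cite{LZ2026,SW2026} follow the same route and
assume uniform dissipativity.

The partially dissipative case was settled in \cite{SWX2025}. That proof extends the
frozen equation to negative times and builds its evolution system of measures by an
asymptotic reflection coupling for two different drifts. It then approximates
$X^\ep$ by an averaged SDE that still depends on $\ep$, proves that the evolution
system converges as $t\to\infty$, and removes $\ep$ by a second time
discretization. Our purpose is to reach the same theorems without any of these
steps.

\subsection{Main results}
The assumptions are those of \cite{SWX2025}. All inequalities in them hold for
$t\ge0$, $L>0$, $x,x'\in\RR^n$ and $y,y'\in\RR^m$, and each
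$\phi_i:\RR_+\to\RR_+$ tends to zero at infinity.

\begin{assumption}\label{A1}
For some $C_0>0$,
\begin{gather*}
|b(t,x,y)-b(t,x',y')|+\|\sigma(t,x,y)-\sigma(t,x',y')\|\le C_0(|x-x'|+|y-y'|),\\
|b(t,x,y)|\le C_0(1+|x|+|y|),\qquad \|\sigma(t,x,y)\|\le C_0(1+|x|).
\end{gather*}
\end{assumption}

\begin{assumption}\label{A2}
For some $\Lambda,K,r_0,C_*>0$, we have $|f(t,x,0)|\le C_*(1+|x|)$ and
\[
\langle f(t,x,y)-f(t,x',y'),y-y'\rangle
\le\big(\kappa(|y-y'|)+\Lambda|x-x'|\big)|y-y'|,
\]
where $\kappa(r)=\Lambda r$ for $r\le r_0$ and $\kappa(r)=-Kr$ for $r>r_0$.
\end{assumption}

\begin{assumption}\label{A3}
For some functions $\hat b$, $\bar f$ and some $k\ge0$,
\begin{gather*}
\Big|\frac1L\int_t^{t+L}b(s,x,y)\,ds-\hat b(x,y)\Big|\le\phi_1(L)(1+|x|+|y|),\\
|f(t,x,y)-\bar f(x,y)|\le\phi_2(t)(1+|x|+|y|^k).
\end{gather*}
\end{assumption}

As in \cite{SWX2025}, $(X^\ep,Y^\ep)$ denotes the strong solution of
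\eqref{system}. By the \emph{frozen equation} we always mean the autonomous SDE
\begin{equation}\label{frozen}
d\bar Y_t=\bar f(x,\bar Y_t)\,dt+dB_t,\qquad \bar Y_0=y,
\end{equation}
where $B$ is a Brownian motion in $\RR^m$. Lemma \ref{invariant} below shows that
it has a unique invariant probability measure $\mu^x$. Put
$\bar b(x)=\int\hat b(x,y)\,\mu^x(dy)$.

Strong convergence is proved under the following condition on $\sigma$.

\begin{assumption}\label{A4}
The coefficient $\sigma=\sigma(t,x)$ does not depend on $y$, and for some function
$\bar\sigma$,
\[
\frac1L\int_t^{t+L}\|\sigma(s,x)-\bar\sigma(x)\|^2\,ds\le\phi_3(L)(1+|x|^2).
\]
\end{assumption}

\begin{theorem}[Strong averaging principle]\label{strong}
Under Assumptions \ref{A1}--\ref{A4}, the equation
\begin{equation}\label{avg1}
d\bar X_t=\bar b(\bar X_t)\,dt+\bar\sigma(\bar X_t)\,dW^1_t,\qquad \bar X_0=x_0,
\end{equation}
has a unique strong solution, and for all $(x_0,y_0)$ and $T>0$,
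\[
\lim_{\ep\to0}\EE\sup_{t\le T}|X^\ep_t-\bar X_t|^2=0.
\]
\end{theorem}

This contains \cite[Theorem 1.1]{SWX2025}, where the supremum is outside the
expectation. When $\sigma$ depends on $y$, we use the next condition instead.

\begin{assumption}\label{A5}
For some $\lambda>0$ and some function $\Sigma$, we have
$(\sigma\sigma^*)(t,x,y)\ge\lambda I$ and
\[
\Big\|\frac1L\int_t^{t+L}(\sigma\sigma^*)(s,x,y)\,ds-\Sigma(x,y)\Big\|
\le\phi_4(L)(1+|x|^2).
\]
\end{assumption}

\begin{theorem}[Weak averaging principle]\label{weak}
Let Assumptions \ref{A1}--\ref{A3} and \ref{A5} hold. Put
$\bar\Sigma(x)=\int\Sigma(x,y)\,\mu^x(dy)$ and $\Theta=\bar\Sigma^{1/2}$, and let
$\bar W$ be a Brownian motion in $\RR^n$. Then
\begin{equation}\label{avg2}
d\bar X_t=\bar b(\bar X_t)\,dt+\Theta(\bar X_t)\,d\bar W_t,\qquad \bar X_0=x_0,
\end{equation}
has a unique strong solution. For all $(x_0,y_0)$ and $T>0$, the process $X^\ep$
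converges in law to $\bar X$ in $C([0,T];\RR^n)$ as $\ep\to0$.
\end{theorem}

This is \cite[Theorem 1.2]{SWX2025}.

\subsection{Approaches}
Both theorems rest on Proposition \ref{LLN}, which says that in a time integral one
may replace $F(s/\ep,X^\ep_s,Y^\ep_s)$ by its average $\bar F(X^\ep_s)$ over time
and over $\mu^{X^\ep_s}$. We cut $[0,T]$ into windows of length $\ep L$, let
$\ep\to0$ with $L$ fixed, and only then let $L\to\infty$. The proof has three steps.

\textbf{Step 1:} For the frozen equation, the expected average of $F$ over a time
interval of length $L$ is close to $\bar F$ when $L$ is large.

\textbf{Step 2:} On each window, $Y^\ep$ is pathwise close to the solution of the
frozen equation driven by the same noise. Without uniform dissipativity,
Gronwall's inequality loses a factor $e^{\Lambda L}$, but this is harmless for fixed
$L$. The same inequality replaces $f$ by $\bar f$, so no time-inhomogeneous
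semigroup ever appears.

\textbf{Step 3:} Steps 1 and 2 control the conditional mean of the integral over
each window. What remains is a martingale with small increments. Thus no covariance
estimate is needed, and the oscillations in $s/\ep$ and in $Y^\ep_s$ are averaged
together.

Theorem \ref{strong} follows by taking $F=b$ and $F=\|\sigma-\bar\sigma\|^2$, and
Theorem \ref{weak} by taking $F=b$ and $F=\sigma\sigma^*$.

The tools are classical, and our contribution is to arrange them so that the
constructions of \cite{SWX2025} become unnecessary. Freezing on windows is due to
Khasminskii \cite{K1968}. Gronwall's inequality is applied on windows of length
$\ep$ times a power of $\log(1/\ep)$ in \cite[Chapter 7]{FW2012} and in de Feo
\cite{dF2020}, for globally Lipschitz coefficients and under an ergodic hypothesis.
Subtracting conditional means is a standard device; see e.g.\ \cite{Kushner}. For
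the ergodicity of \eqref{frozen} we use the ordinary reflection coupling of Lindvall
and Rogers \cite{LR1986} with a concave distance, as in Eberle \cite{E2016}. The
idea of using reflection in this problem, and the form of our concave function, come
from \cite{SWX2025}. The last step of the weak theorem is the usual diffusion
approximation argument; compare \cite[Theorem 7.4.1]{EK1986}.

\medskip
Section \ref{sec2} treats the frozen equation, the moment bounds and Proposition
\ref{LLN}. Theorems \ref{strong} and \ref{weak} are deduced in Sections \ref{sec3}
and \ref{sec4}. Constants $C$ may change from line to line. They never depend on
$\ep$, on $L$ or on the variables $t,x,y$, but may depend on $T,x_0,y_0$ and on the
order of a moment. Constants $C_L$ may also depend on $L$.

\section{Preliminaries}\label{sec2}

Assumptions \ref{A1}--\ref{A3} are in force from now on. Matrices carry the
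Hilbert--Schmidt norm, and $\|\cdot\|_p$ is the norm of $L^p(\Omega)$. Let
$\mathscr P_1$ be the set of probability measures on $\RR^m$ with finite first
moment. It is complete for the Wasserstein distance
\[
\WW(\nu,\nu')=\sup\{\nu(\varphi)-\nu'(\varphi):\ \varphi\text{ is $1$-Lipschitz}\}.
\]

We use Gronwall's inequality in the following form. If $D$ is an absolutely
continuous path in $\RR^m$ and $a\ge0$, then
\begin{equation}\label{gronwall}
\langle \dot D_t,D_t\rangle\le\Lambda|D_t|^2+a_t|D_t|\ \text{ a.e.}
\quad\Longrightarrow\quad
|D_t|\le e^{\Lambda t}\Big(|D_0|+\int_0^ta_s\,ds\Big).
\end{equation}
Indeed, the hypothesis gives $\frac{d}{dt}|D_t|\le\Lambda|D_t|+a_t$ a.e.

Taking $x'=x$ and $y'=0$ in Assumption \ref{A2} and using Young's inequality, we get
\begin{equation}\label{drift}
\langle f(t,x,y),y\rangle\le-\tfrac K2|y|^2+C(1+|x|^2).
\end{equation}
Letting $t\to\infty$ shows that $\bar f$ also satisfies Assumption \ref{A2} and
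\eqref{drift}.

\subsection{The invariant measure of the frozen equation}
Since $f$ is not assumed continuous, we first check that \eqref{frozen} is well
posed. The function $g=\bar f(x,\cdot)$ is locally bounded. Indeed, given $y$ with
$|y|\le\rho$, choose a vertex $v$ of the cube $[-\rho-1,\rho+1]^m$ such that
$(y_i-v_i)g_i(y)\ge|g_i(y)|$ for all $i$. Then
\[
|g(y)|\le\langle g(y),y-v\rangle\le|g(v)||y-v|+\Lambda|y-v|^2.
\]
By Veretennikov's theorem \cite{V1981}, the equation $dZ_t=g(Z_t)\,dt+dB_t$ has a
pathwise unique strong solution whenever $g$ is bounded and Borel. By localization
and \eqref{drift}, equation \eqref{frozen} therefore has a unique global strong
solution $\bar Y^{x,y}$. We denote its Markov semigroup by $(P^x_t)_{t\ge0}$.

It\^o's formula for $e^{Kt}|\bar Y_t^{x,y}|^2$ and \eqref{drift} give
\begin{equation}\label{frozenmoment}
\EE|\bar Y^{x,y}_t|^2\le|y|^2+C(1+|x|^2),
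\end{equation}
so $P^x_t$ maps $\mathscr P_1$ into itself. For two solutions driven by the same
$B$, \eqref{gronwall} gives
\begin{equation}\label{sync}
|\bar Y^{x,y}_t-\bar Y^{x',y'}_t|\le e^{\Lambda t}\big(|y-y'|+\Lambda t|x-x'|\big)
\quad\text{a.s.}
\end{equation}
Extending from rational $(x,y)$ by \eqref{sync}, we choose a version of
$\bar Y^{x,y}_t$ that is continuous in $(t,x,y)$. We may then substitute for $(x,y)$
any random variable independent of $B$.

\begin{lemma}\label{contraction}
There are $A>1$ and $\beta>0$ such that, for all $x\in\RR^n$, $t\ge0$ and
$\nu,\nu'\in\mathscr P_1$,
\[
\WW(\nu P^x_t,\nu'P^x_t)\le Ae^{-\beta t}\,\WW(\nu,\nu').
\]
\end{lemma}

\begin{proof}
Put $c=\Lambda r_0$, $A=1+2e^{cr_0}$, $\beta=(\Lambda\wedge K)/A$ and
\[
h(r)=r+2c^{-1}e^{cr_0}(1-e^{-cr}).
\]
Then $h''\le0$, $1\le h'\le A$ and $r\le h(r)\le Ar$. For $r\le r_0$ we have
$\kappa(r)\le c$ and
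\[
2h''(r)+ch'(r)=c-2ce^{c(r_0-r)}\le-c\le-\Lambda r.
\]
For $r>r_0$ we have $\kappa(r)h'(r)\le-Kr$. Hence
\begin{equation}\label{h}
2h''+\kappa h'\le-\beta h\quad\text{on }(0,\infty).
\end{equation}

Suppose first that $g=\bar f(x,\cdot)$ is locally Lipschitz, and let
$Z=\bar Y^{x,y}$. Up to the meeting time $\tau=\inf\{t:Z_t=Z'_t\}$, define $Z'$ by
\[
dZ'_t=g(Z'_t)\,dt+(I-2e_te_t^*)\,dB_t,\qquad Z'_0=y',\qquad
e_t=\frac{Z_t-Z'_t}{|Z_t-Z'_t|},
\]
and set $Z'=Z$ afterwards. The coefficients are locally Lipschitz off the diagonal,
and the matrix $I-2e_te_t^*$ is orthogonal. By L\'evy's characterization, $Z'$ solves
\eqref{frozen} for another Brownian motion, so it does not explode and has the law
of $\bar Y^{x,y'}$. The noise in $Z-Z'$ is parallel to $e_t$, so for $t<\tau$ the
distance $R_t=|Z_t-Z'_t|$ satisfies
\[
dR_t=\langle e_t,g(Z_t)-g(Z'_t)\rangle\,dt+2\langle e_t,dB_t\rangle,
\]
with drift at most $\kappa(R_t)$. By It\^o's formula and \eqref{h}, the process
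$e^{\beta t}h(R_t)$, which vanishes after $\tau$, is a supermartingale. Thus
$\EE R_t\le Ae^{-\beta t}|y-y'|$, and for every $1$-Lipschitz $\varphi$,
\begin{equation}\label{lip}
|P^x_t\varphi(y)-P^x_t\varphi(y')|\le Ae^{-\beta t}|y-y'|.
\end{equation}

For general $g$, let $g_j$ be its standard mollifications, and let $Z^j$ solve
\eqref{frozen} with drift $g_j$. The only property of $g$ used above, namely
$\langle g(y)-g(y'),y-y'\rangle\le\kappa(|y-y'|)|y-y'|$, is inherited by $g_j$.
Hence \eqref{lip} holds for the semigroup of $Z^j$. Moreover, $g_j\to g$ a.e.\ and
locally boundedly. By Girsanov's theorem up to the exit times of balls, $Z$ spends
zero time in any Lebesgue null set. So \eqref{gronwall} gives
\[
|Z_t-Z^j_t|\le e^{\Lambda t}\int_0^t|g-g_j|(Z_s)\,ds\longrightarrow0\quad\text{a.s.}
\]
This proves \eqref{lip} for bounded $1$-Lipschitz $\varphi$, and truncation removes
the boundedness. The lemma follows from \eqref{lip} and the definition of $\WW$.
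\end{proof}

\begin{lemma}\label{invariant}
For each $x$, the semigroup $(P^x_t)_{t\ge0}$ has a unique invariant probability
measure $\mu^x$. Moreover,
\begin{gather}
\WW(\mu^x,\mu^{x'})\le C|x-x'|,\qquad \int|y|\,\mu^x(dy)\le C(1+|x|),\label{mulip}\\
\WW(\delta_yP^x_t,\mu^x)\le Ce^{-\beta t}(1+|x|+|y|).\label{ergodic}
\end{gather}
\end{lemma}

\begin{proof}
Choose $S$ with $Ae^{-\beta S}=1/2$. By Lemma \ref{contraction}, $P^x_S$ is a
contraction of $\mathscr P_1$, so it has a unique fixed point $\mu^x$ there. Each
$\mu^xP^x_t$ is also a fixed point, hence $\mu^x$ is invariant. By Lemma
\ref{contraction} and \eqref{sync},
\begin{align*}
\WW(\mu^x,\mu^{x'})
&\le\WW(\mu^xP^x_S,\mu^{x'}P^x_S)+\WW(\mu^{x'}P^x_S,\mu^{x'}P^{x'}_S)\\
&\le\tfrac12\WW(\mu^x,\mu^{x'})+\Lambda Se^{\Lambda S}|x-x'|.
\end{align*}
This is the first bound in \eqref{mulip}, and the second follows by taking $x'=0$.
Lemma \ref{contraction} with $\nu=\delta_y$ and $\nu'=\mu^x$ now gives
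\eqref{ergodic}. In particular $P^x_t\varphi\to\mu^x(\varphi)$ pointwise for bounded
Lipschitz $\varphi$. By dominated convergence, every invariant probability measure
equals $\mu^x$.
\end{proof}

\subsection{A priori estimates}
Fix $T>0$. Where no confusion can arise, we write $(X,Y)$ for $(X^\ep,Y^\ep)$.

\begin{lemma}\label{moments}
For every $p\ge2$ and all $0\le s\le t\le T$,
\[
\|X_t\|_p+\|Y_t\|_p\le C,\qquad
\Big\|\sup_{s\le r\le t}|X_r-X_s|\Big\|_p\le C(t-s)^{1/2}.
\]
\end{lemma}

\begin{proof}
By It\^o's formula, Assumption \ref{A1}, \eqref{drift} and Young's inequality, there
are $c_1,c_2>0$ such that, up to local martingales,
\begin{align*}
d|X_t|^p&\le c_2(1+|X_t|^p+|Y_t|^p)\,dt,\\
d|Y_t|^p&\le\ep^{-1}\big[-c_1|Y_t|^p+c_2(1+|X_t|^p)\big]\,dt.
\end{align*}
Put $U_t=1+|X_t|^p+\ep c_2c_1^{-1}|Y_t|^p$. The drift terms in $|Y_t|^p$ cancel, so
$e^{-Ct}U_t$ is a nonnegative local supermartingale for a suitable $C$. Hence
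$\EE|X_t|^p\le C$. The second inequality, applied to $e^{c_1t/\ep}|Y_t|^p$ with
localization and Fatou's lemma, then gives
\[
\EE|Y_t|^p\le|y_0|^p+c_2c_1^{-1}\sup_{r\le T}\EE(1+|X_r|^p)\le C.
\]
The increment bound follows from the H\"older and Burkholder--Davis--Gundy
inequalities.
\end{proof}

\subsection{Averaging of time integrals}
Put $V(x,y)=(1+|x|)(1+|x|+|y|)$. The next proposition is the core of the paper. It
applies to vector and matrix valued functions entry by entry.

\begin{proposition}\label{LLN}
Let $F:\RR_+\times\RR^n\times\RR^m\to\RR$ be Borel, with $F(\cdot,0,0)$ bounded.
Suppose that, for some $\hat F$ and some $\phi$ tending to zero at infinity,
\begin{gather}
|F(t,x,y)-F(t,x',y')|\le C(1+|x|+|x'|)(|x-x'|+|y-y'|),\label{F1}\\
\Big|\frac1L\int_t^{t+L}F(s,x,y)\,ds-\hat F(x,y)\Big|\le\phi(L)V(x,y)\label{F2}
\end{gather}
for all values of the arguments. Then $\bar F(x)=\int\hat F(x,y)\,\mu^x(dy)$
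satisfies
\begin{equation}\label{Fbar}
|\bar F(x)-\bar F(x')|\le C(1+|x|+|x'|)|x-x'|,
\end{equation}
and
\[
\lim_{\ep\to0}\EE\sup_{t\le T}
\Big|\int_0^t\big[F(s/\ep,X^\ep_s,Y^\ep_s)-\bar F(X^\ep_s)\big]\,ds\Big|^2=0.
\]
\end{proposition}

\begin{proof}
As a limit of time averages of $F$, the function $\hat F$ satisfies \eqref{F1}.
Together with \eqref{mulip}, this gives \eqref{Fbar}. We may therefore replace $F$
by $F-\bar F$ and assume that $\bar F=0$. Put $G_s=F(s/\ep,X_s,Y_s)$. Since
$|F|\le CV$, Lemma \ref{moments} gives $\|G_s\|_2\le C$ for $s\le T$.

\smallskip
\textbf{Step 1: the frozen equation.} For all $t,x,y$ and $L>0$,
\begin{equation}\label{step1}
\Big|\frac1L\int_0^L\EE F(t+u,x,\bar Y^{x,y}_u)\,du\Big|
\le C\big(L^{-1}+\phi(L)\big)V(x,y).
\end{equation}
Indeed, by \eqref{F1} and \eqref{ergodic}, replacing the law of $\bar Y^{x,y}_u$ by
$\mu^x$ changes the integrand by at most $Ce^{-\beta u}V(x,y)$. Since $\bar F=0$,
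the average after this replacement equals
\[
\int\Big[\frac1L\int_0^LF(t+u,x,z)\,du-\hat F(x,z)\Big]\mu^x(dz).
\]
By \eqref{F2} and \eqref{mulip}, its modulus is at most $C\phi(L)(1+|x|)^2$.

\smallskip
\textbf{Step 2: one window.} Fix $L>0$, and take $\ep$ so small that
$\Delta:=\ep L\le T$. Put $N=\lfloor T/\Delta\rfloor$ and $t_j=j\Delta$. For
$0\le j<N$, let
\[
\xi_j=\int_{t_j}^{t_{j+1}}G_s\,ds,\qquad \eta_j=\EE[\xi_j\,|\,\FF_{t_j}].
\]
Then $\|\eta_j\|_2\le\|\xi_j\|_2\le C\Delta$. Let
$\psi(t)=\sup_{s\ge t}\phi_2(s)\in[0,\infty]$, which tends to zero as $t\to\infty$.
We claim that
\begin{equation}\label{step2}
\Delta^{-1}\|\eta_j\|_2
\le C\big(L^{-1}+\phi(L)\big)+C_L\big(\sqrt\ep+(\psi(jL)\wedge1)\big).
\end{equation}
This is clear if $\psi(jL)>1$, so assume that $\psi(jL)\le1$.

For $u\in[0,L]$, write $\tilde X_u=X_{t_j+\ep u}$ and $\tilde Y_u=Y_{t_j+\ep u}$.
The Brownian motion $B_u=\ep^{-1/2}(W^2_{t_j+\ep u}-W^2_{t_j})$ is independent of
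$\FF_{t_j}$. Let $Z$ solve \eqref{frozen} with this $B$ and with
$(x,y)=(\tilde X_0,\tilde Y_0)$. The noise cancels in $D=\tilde Y-Z$, so $D_0=0$ and
\[
\dot D_u=\big[f(jL+u,\tilde X_u,\tilde Y_u)-\bar f(\tilde X_u,\tilde Y_u)\big]
+\big[\bar f(\tilde X_u,\tilde Y_u)-\bar f(\tilde X_0,Z_u)\big].
\]
Apply Assumption \ref{A3} to the first bracket and Assumption \ref{A2}, for
$\bar f$, to the second. Then \eqref{gronwall} yields
\[
|D_u|\le e^{\Lambda L}\int_0^L\Big[\psi(jL)(1+|\tilde X_v|+|\tilde Y_v|^k)
+\Lambda|\tilde X_v-\tilde X_0|\Big]\,dv.
\]
By Lemma \ref{moments},
$\|\tilde X_u-\tilde X_0\|_4+\|D_u\|_4\le C_L(\sqrt\ep+\psi(jL))$. Hence, by
\eqref{F1} and H\"older's inequality,
\[
\Big\|\frac{\xi_j}{\Delta}-\frac1L\int_0^LF(jL+u,\tilde X_0,Z_u)\,du\Big\|_2
\le C_L\big(\sqrt\ep+\psi(jL)\big).
\]
Since $B$ is independent of $\FF_{t_j}$, the conditional expectation of the last
average given $\FF_{t_j}$ is the average in \eqref{step1}, evaluated at
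$(t,x,y)=(jL,\tilde X_0,\tilde Y_0)$. As $\|V(\tilde X_0,\tilde Y_0)\|_2\le C$, this
proves \eqref{step2}.

\smallskip
\textbf{Step 3: summing over the windows.} Using the Cauchy--Schwarz inequality on
the last, incomplete window, we have
\[
\sup_{t\le T}\Big|\int_0^tG_s\,ds\Big|
\le\max_{l\le N}\Big|\sum_{j<l}(\xi_j-\eta_j)\Big|+\sum_{j<N}|\eta_j|
+\Big(\Delta\int_0^TG_s^2\,ds\Big)^{1/2}.
\]
The $\xi_j-\eta_j$ are martingale differences. By Doob's inequality, the first term
has $L^2$ norm at most $C(N\Delta^2)^{1/2}\le C\sqrt\Delta$. The third term also has
$L^2$ norm at most $C\sqrt\Delta$. By \eqref{step2} and $\Delta\le T/N$,
\[
\Big\|\sup_{t\le T}\Big|\int_0^tG_s\,ds\Big|\Big\|_2
\le C\big(L^{-1}+\phi(L)\big)
+C_L\Big(\sqrt\ep+\frac1N\sum_{j<N}(\psi(jL)\wedge1)\Big).
\]
Let $\ep\to0$ with $L$ fixed. Then $N\to\infty$, and the Ces\`aro mean on the right
tends to zero. Letting $L\to\infty$ finishes the proof.
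\end{proof}

\section{Proof of the strong averaging principle}\label{sec3}

We first record two facts about the drift, which hold in the setting of either
theorem. As a limit of time averages of $b$, the function $\hat b$ is globally
Lipschitz. By \eqref{mulip}, so is $\bar b$. Also, Proposition \ref{LLN} applies to
$F=b$ and gives
\begin{equation}\label{bavg}
\lim_{\ep\to0}\EE\sup_{t\le T}|I^\ep_t|^2=0,\qquad
I^\ep_t:=\int_0^t\big[b(s/\ep,X^\ep_s,Y^\ep_s)-\bar b(X^\ep_s)\big]\,ds.
\end{equation}

\begin{proof}[Proof of Theorem \ref{strong}]
By Assumption \ref{A4} and Jensen's inequality, $\bar\sigma(x)$ is the limit of
$L^{-1}\int_0^L\sigma(s,x)\,ds$ as $L\to\infty$. So $\bar\sigma$ is globally
Lipschitz. Hence \eqref{avg1} has a unique strong solution, and
$\EE\sup_{t\le T}|\bar X_t|^2<\infty$.

The function $F(t,x)=\|\sigma(t,x)-\bar\sigma(x)\|^2$ satisfies \eqref{F1}, because
$\sigma-\bar\sigma$ is Lipschitz and of linear growth in $x$, uniformly in $t$. By
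Assumption \ref{A4}, it satisfies \eqref{F2} with $\hat F=0$. Put
\[
J^\ep_t=\int_0^t\big[\sigma(s/\ep,X^\ep_s)-\bar\sigma(X^\ep_s)\big]\,dW^1_s.
\]
Doob's inequality and Proposition \ref{LLN} give
\[
\EE\sup_{t\le T}|J^\ep_t|^2\le4\,\EE\int_0^TF(s/\ep,X^\ep_s)\,ds\longrightarrow0.
\]
Now
\[
X^\ep_t-\bar X_t=I^\ep_t+J^\ep_t
+\int_0^t\big[\bar b(X^\ep_s)-\bar b(\bar X_s)\big]\,ds
+\int_0^t\big[\bar\sigma(X^\ep_s)-\bar\sigma(\bar X_s)\big]\,dW^1_s.
\]
The function $q(t)=\EE\sup_{s\le t}|X^\ep_s-\bar X_s|^2$ is finite by Lemma
\ref{moments}. Since $\bar b$ and $\bar\sigma$ are Lipschitz, Doob's inequality
yields
\[
q(t)\le C\,\EE\sup_{s\le T}\big(|I^\ep_s|^2+|J^\ep_s|^2\big)+C\int_0^tq(s)\,ds,
\qquad t\le T.
\]
By Gronwall's inequality and \eqref{bavg}, $q(T)\to0$ as $\ep\to0$.
\end{proof}

\begin{remark}
Neither theorem asserts a rate of convergence. The longer argument of
\cite[Section 3]{SWX2025} also produces an explicit, non-optimal rate in terms of
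$\phi_1,\phi_2,\phi_3$ and a power of $\ep$. Our proof does not reproduce that
estimate, because $C_L$ grows exponentially in $L$.
\end{remark}

\section{Proof of the weak averaging principle}\label{sec4}

\begin{proof}[Proof of Theorem \ref{weak}]
By Assumptions \ref{A1} and \ref{A5}, Proposition \ref{LLN} applies to
$F=\sigma\sigma^*$, with $\bar F=\bar\Sigma$. In particular, $\bar\Sigma$ is locally
Lipschitz and of at most quadratic growth. As an average of the matrices
$\sigma\sigma^*$, it is symmetric and satisfies $\bar\Sigma\ge\lambda I$. The square
root is smooth on positive definite matrices, so $\Theta$ is locally Lipschitz and
of linear growth. Hence \eqref{avg2} has a unique strong solution, and it is also
unique in law.

By Lemma \ref{moments} with $p=4$ and Kolmogorov's criterion, the laws of $X^\ep$
are tight in $C([0,T];\RR^n)$. Let $\QQ$ be their limit along a sequence $\ep\to0$.
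It suffices to show that the coordinate process solves \eqref{avg2} under $\QQ$.
Define continuous functions on the path space by
\[
M_t(\omega)=\omega_t-x_0-\int_0^t\bar b(\omega_s)\,ds,\qquad
Q_t(\omega)=M_t(\omega)M_t(\omega)^*-\int_0^t\bar\Sigma(\omega_s)\,ds.
\]
By Lemma \ref{moments}, $M_t(X^\ep)$ and $Q_t(X^\ep)$ are bounded in $L^2$ uniformly
in $\ep$. We compare them with the $(\FF_t)$-martingales
\[
M^\ep_t=\int_0^t\sigma(s/\ep,X^\ep_s,Y^\ep_s)\,dW^1_s,\qquad
Q^\ep_t=M^\ep_t(M^\ep_t)^*-\int_0^t(\sigma\sigma^*)(s/\ep,X^\ep_s,Y^\ep_s)\,ds.
\]
By \eqref{bavg}, $M_t(X^\ep)-M^\ep_t=I^\ep_t\to0$ in $L^2$. Combining this with
Proposition \ref{LLN} for $\sigma\sigma^*$, we get $Q_t(X^\ep)-Q^\ep_t\to0$ in $L^1$.

Let $H$ stand for $M$ or $Q$. Let $s\le t\le T$, and let $\Psi$ be a bounded
continuous function of the path up to time $s$. Along the chosen sequence, uniform
integrability gives
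\[
\int(H_t-H_s)\Psi\,d\QQ
=\lim\EE\big[(H_t-H_s)(X^\ep)\,\Psi(X^\ep)\big]
=\lim\EE\big[(H^\ep_t-H^\ep_s)\,\Psi(X^\ep)\big]=0.
\]
So under $\QQ$, the process $M$ is a continuous martingale starting at zero, with
quadratic variation $\int_0^t\bar\Sigma(\omega_s)\,ds$. By L\'evy's
characterization, $\bar W_t=\int_0^t\Theta(\omega_s)^{-1}\,dM_s$ is a Brownian
motion, and $\omega$ solves \eqref{avg2} with this $\bar W$. Thus every limit point
of the laws of $X^\ep$ is the law of $\bar X$, which proves the theorem.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CL2017} S. Cerrai and A. Lunardi: Averaging principle for nonautonomous
slow-fast systems of stochastic reaction-diffusion equations: the almost periodic
case, {\it SIAM J. Math. Anal.}, 49 (2017), 2843--2884.

\bibitem{dF2020} F. de Feo: The averaging principle for non-autonomous slow-fast
stochastic differential equations and an application to a local stochastic
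volatility model, arXiv:2012.09082.

\bibitem{E2016} A. Eberle: Reflection couplings and contraction rates for
diffusions, {\it Probab. Theory Related Fields}, 166 (2016), 851--886.

\bibitem{EK1986} S.N. Ethier and T.G. Kurtz: \emph{Markov Processes:
Characterization and Convergence}, Wiley, New York, 1986.

\bibitem{FW2012} M.I. Freidlin and A.D. Wentzell: \emph{Random Perturbations of
Dynamical Systems}, third edition, Springer, Heidelberg, 2012.

\bibitem{K1968} R.Z. Khasminskii: On the principle of averaging for It\^o
stochastic differential equations, {\it Kybernetika}, 4 (1968), 260--279.

\bibitem{Kushner} H.J. Kushner: \emph{Approximation and Weak Convergence Methods for
Random Processes, with Applications to Stochastic Systems Theory}, MIT Press,
Cambridge, MA, 1984.

\bibitem{LR1986} T. Lindvall and L.C.G. Rogers: Coupling of multidimensional
diffusions by reflection, {\it Ann. Probab.}, 14 (1986), 860--872.

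\bibitem{LZ2026} J. Lu and H. Zhao: Strong averaging principle for multiscale
time-inhomogeneous SDEs with multiplicative $\alpha$-stable noises,
arXiv:2608.06011.

\bibitem{SW2026} X. Su and T. Wang: Strong convergence rate for non-autonomous
slow-fast SDEs driven by Brownian motions and $\alpha$-stable processes,
arXiv:2611.32058.

\bibitem{SWX2024} X. Sun, J. Wang and Y. Xie: Averaging principles for
time-inhomogeneous multi-scale SDEs via nonautonomous Poisson equations,
arXiv:2412.09850.

\bibitem{SWX2025} X. Sun, J. Wang and Y. Xie: Averaging principles for
time-inhomogeneous multi-scale SDEs with partially dissipative coefficients,
arXiv:2506.18558.

\bibitem{V1981} A.Yu. Veretennikov: On strong solutions and explicit formulas for
solutions of stochastic integral equations, {\it Math. USSR Sb.}, 39 (1981),
387--403.

\bibitem{XQ2026} J. Xiang and H. Qiao: Averaging principles for nonautonomous
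multiscale McKean--Vlasov stochastic systems, arXiv:2606.12820.

\end{thebibliography}

\end{document}
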